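\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PN}{\mathbf{P}_N}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ld}{\lambda}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\les}{\lesssim}

\begin{document}

\title[Focusing Gibbs measures with harmonic potential]
{A short proof of the phase transition for weakly interacting focusing Gibbs measures with harmonic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greco and Wang (2026) found the threshold between weak and strong coupling for the frequency-truncated Gibbs measures of the mass-critical focusing nonlinear Schr\"odinger equation with harmonic potential. We give a short, finite-dimensional proof of their theorem. Normalizability follows from the Pr\'ekopa--Leindler and Gagliardo--Nirenberg--Sobolev inequalities, and non-normalizability from integrating over one small ball. The proof uses no stochastic calculus, no dyadic decomposition and no estimates on Hermite or Laguerre functions. It also gives the order of the logarithm of the partition function at strong coupling.
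\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the focusing Gibbs measure with formal expression
\begin{equation}\label{formal}
d\rho(u)=\ZZ^{-1}\,\ind_{\{|\int_{\R^d}:|u|^2:\,dx|\le K\}}
\exp\Big(\frac{\ld}{p}\int_{\R^d}|u|^p\,dx\Big)\,d\mu(u),\qquad \ld>0.
\end{equation}
Here $\mu$ is the Gaussian measure with covariance $(-\Delta+|x|^2)^{-1}$, taken on radial distributions when $d\ge2$, and the cut-off acts on the Wick renormalized mass. The underlying dynamics is the nonlinear Schr\"odinger equation
\[
i\partial_tu=(-\Delta+|x|^2)u-\ld|u|^{p-2}u .
\]

On the circle, focusing Gibbs measures with a mass cut-off go back to Lebowitz, Rose and Speer \cite{LRS} and Bourgain \cite{BO94}. For the mass-critical power, normalizability depends on the size of the cut-off, and the threshold was settled by Oh, Sosoe and Tolomeo \cite{OST2}; see \cite{GLLOW} for the rate of divergence above it. With the harmonic potential, the measure \eqref{formal} was constructed by Burq, Thomann and Tzvetkov \cite{BTT} for $d=1$, $p=4$, and by Deng \cite{D1} for $d=2$, $2<p<4$. Robert, Seong, Tolomeo and Wang \cite{RSTW} then showed that it exists for $2<p<2+\frac4d$, and that it fails to exist at $p=2+\frac4d$, however small the cut-off.

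When no fixed coupling constant gives a measure, one may let $\ld=\ld_N$ and $K=K_N$ vary with a frequency truncation $N$. Brydges and Slade \cite{BS} raised this question for the focusing $\Phi^4_2$-model. It was answered by Greco, Oh, Tao and Tolomeo \cite{GOTT}, building on \cite{OST}. Recently, Greco and Wang \cite{GW} treated \eqref{formal} with $p=2+\frac4d$ and located the transition at $\ld_N\sim(K_N+\log N)^{-2/d}$. Their proof, the only one we know of, follows \cite{GOTT,RSTW} and rests on the Bou\'e--Dupuis variational formula \cite{BD,BG}. Our aim is to prove their theorem by a much shorter argument. From now on,
\[
p=2+\tfrac4d ,
\]
and all functions on $\R^d$ are radial if $d\ge2$.

\subsection{Harmonic operator}
The operator $\mathcal L=-\Delta+|x|^2$ on $L^2(\R)$, or on $L^2_{\rm rad}(\R^d)$ for $d\ge2$, has an orthonormal basis $\{h_n\}_{n\ge0}$ of real Schwartz eigenfunctions. The eigenvalues are $\nu_n^2=2n+1$ for $d=1$ and $\nu_n^2=4n+d$ for $d\ge2$. In particular,
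\begin{equation}\label{nu}
n+1\le\nu_n^2\les n+1 .
\end{equation}
For a Schwartz function $f$ we write
\[
\|f\|_{\HH}^2=\int_{\R^d}\big(|\nabla f|^2+|x|^2|f|^2\big)dx=\sum_{n\ge0}\nu_n^2|\langle f,h_n\rangle|^2 .
\]
The Gagliardo--Nirenberg--Sobolev inequality \cite{Nagy,Weinstein} at our exponent reads
\begin{equation}\label{GNS}
\|f\|_{L^p}^p\le C_{\rm GNS}\|f\|_{L^2}^{4/d}\|\nabla f\|_{L^2}^2
\le C_{\rm GNS}\|f\|_{L^2}^{4/d}\|f\|_{\HH}^2 .
\end{equation}

\subsection{Measure construction and main result}
As in \cite{GW}, we define $\mu$ to be the law of
\[
u=\sum_{n\ge0}\frac{g_n}{\nu_n}h_n ,
\]
where the $g_n$ are independent complex Gaussians with density $\pi^{-1}e^{-|z|^2}$. For $N\ge1$, let $\PN$ be the spectral projection onto $E_N=\operatorname{span}_{\C}\{h_0,\dots,h_N\}$. The law of $\PN u$ is the probability measure
\begin{equation}\label{muN}
d\mu_N(v)=c_N\,e^{-\|v\|_{\HH}^2}\,dv\qquad\text{on } E_N\simeq\R^{2N+2}.
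\end{equation}
Set
\[
\sigma_N(x)=\E|\PN u(x)|^2=\sum_{n=0}^N\frac{h_n(x)^2}{\nu_n^2},
\qquad
S_N=\E\|\PN u\|_{L^2}^2=\sum_{n=0}^N\frac1{\nu_n^2}.
\]
The Wick renormalized mass is
\begin{equation}\label{WN}
W_N=\int_{\R^d}:\!|\PN u|^2\!:dx=\|\PN u\|_{L^2}^2-S_N=\sum_{n=0}^N\frac{|g_n|^2-1}{\nu_n^2}.
\end{equation}
It converges almost surely and in every $L^r(\mu)$, $r<\infty$, to a limit $W=\int_{\R^d}:\!|u|^2\!:dx$; see Lemma~\ref{LEM:wick}. Given $\ld_N,K_N>0$, the truncated Gibbs measure is
\[
d\rho_N=\ZZ_N^{-1}D_N\,d\mu,\qquad
D_N=\ind_{\{|W_N|\le K_N\}}\,e^{\ld_NR(\PN u)},\qquad
R(v)=\frac1p\|v\|_{L^p}^p ,
\]
where $\ZZ_N=\int D_N\,d\mu$. The following is \cite[Theorem 1.3]{GW}, with the dependence on $r$ made explicit and with the rate \eqref{rate} added.

\begin{theorem}\label{main}
Let $d\ge1$. There are constants $\ld^*\ge\ld_*>0$, depending only on $d$, with the following property. Let $\{\ld_N\}$ be a positive sequence tending to $0$, and let $\{K_N\}$ be a positive non-decreasing sequence with limit $K\in(0,\infty]$.

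\smallskip\noindent
\textup{(i) (weak coupling).} Let $1\le r<\infty$, and assume that for all large $N$,
\begin{equation}\label{K1}
\ld_N\le r^{-1}\ld_*(K_N+\log N)^{-\frac2d}.
\end{equation}
Then
\begin{equation}\label{conv}
\sup_N\|D_N\|_{L^r(\mu)}<\infty
\qquad\text{and}\qquad
D_N\longrightarrow\ind_{\{|W|\le K\}}\quad\text{in }L^r(\mu).
\end{equation}
In particular, if \eqref{K1} holds with $r=1$, then $\rho_N$ converges in total variation
\begin{itemize}
\item[\textup{(i.a)}] to $\mu$, if $K=\infty$;
\item[\textup{(i.b)}] to $\mu(|W|\le K)^{-1}\ind_{\{|W|\le K\}}\,d\mu$, if $K<\infty$.
\end{itemize}

\smallskip\noindent
\textup{(ii) (strong coupling).} Assume that for all large $N$,
\begin{equation}\label{K2}
\ld_N\ge\ld^*(K_N+\log N)^{-\frac2d}.
\end{equation}
Then $\ZZ_N\to\infty$. More precisely, for all large $N$,
\begin{equation}\label{rate}
\log\ZZ_N\sim\ld_N\,N\,(K_N+\log N)^{1+\frac2d}.
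\end{equation}
Moreover, no subsequence of $\{\rho_N\}$ converges in total variation.
\end{theorem}

\begin{remark}
In \cite{GW}, the hypothesis \eqref{K1} is written without the factor $r^{-1}$, and \eqref{conv} is stated for every $r$. A constant that is independent of the sequences must, however, depend on $r$, because $D_N^r$ is the weight with coupling $r\ld_N$. Indeed, let
\[
\ell=\limsup_{N\to\infty}\ld_N(K_N+\log N)^{2/d}.
\]
If $\ell=0$, then part (i) applies to all $r$ at once. If $\ell>0$, then Proposition~\ref{PROP:low} gives $\sup_N\|D_N\|_{L^r(\mu)}=\infty$ whenever $r\ell>\ld^*$. Thus Theorem~\ref{main} gives \eqref{conv} for all $r$ in every case where this is true, and the order $r^{-1}$ is optimal. The statements about $\rho_N$ use only $r=1$ and are unaffected.
\end{remark}

Each half of the proof rests on one observation.

For (i), the variational formula in \cite{GW} writes the field as a Gaussian field plus a drift. The cut-off does not bound the mass of the drift, since the Gaussian part may itself have large mass. That case is handled in \cite[Proposition 4.1]{GW} by an exponential Young inequality, a dyadic decomposition split at a random level, and Wiener chaos estimates. We use instead Maurey's form \cite{Maurey} of Gaussian concentration, which compares $u$ with the points $v$ of \emph{any} set of probability at least $\frac12$. We choose a set on which the mass is $O(\log N)$. The triangle inequality then bounds the mass of $u-v$, and the difficult case does not arise.

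For (ii), we shift by a concentrated profile, as Lebowitz, Rose and Speer \cite{LRS} did. To respect the Wick cut-off, the papers \cite{OST,RSTW,GOTT,GW} cancel the Gaussian field by an adapted drift that solves a stochastic differential equation. Here it is enough to restrict to the event that all $N+1$ modes are small. If $m\sim K_N+\log N$ is the available mass, this costs $O(N\log m)$ in the exponent, while the profile gains a multiple of $Nm$. The profile itself comes from a short duality argument, which replaces the Hermite and Laguerre computations of \cite[Lemma 2.3]{GW}.

Beyond basic probability and the spectrum of $\mathcal L$, we quote only \eqref{GNS} and the Pr\'ekopa--Leindler inequality.

\section{Notations and preliminary lemmas}

The notation $A\les B$ means $A\le CB$ with $C$ depending only on $d$, and $A\sim B$ means $A\les B\les A$. We put $m_N=K_N+S_N$. By \eqref{nu},
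\begin{equation}\label{mN}
S_N\sim\log N,\qquad m_N\sim K_N+\log N\qquad(N\ge2).
\end{equation}
For $\ld>0$ let
\[
\ZZ_N(\ld)=\int_{\CC_N}e^{\ld R}\,d\mu_N,\qquad
\CC_N=\big\{v\in E_N:\big|\|v\|_{L^2}^2-S_N\big|\le K_N\big\}.
\]
Thus $\ZZ_N=\ZZ_N(\ld_N)$ and $\|D_N\|_{L^r(\mu)}^r=\ZZ_N(r\ld_N)$. On $\CC_N$ we have $\|v\|_{L^2}^2\le m_N$. Since $\CC_N$ is compact with non-empty interior, $0<\ZZ_N(\ld)<\infty$ for all $N$ and $\ld$.

\subsection{Deterministic estimates}
The first lemma provides the concentrated profile.

\begin{lemma}\label{LEM:profile}
There is $c_0=c_0(d)>0$ such that, for all large $N$, some $\psi_N\in E_N$ satisfies $\|\psi_N\|_{L^2}=1$ and $R(\psi_N)\ge c_0\nu_N^2$.
\end{lemma}

\begin{proof}
Fix a real radial Schwartz function $f$ with $\|f\|_{L^2}=1$, and set
\[
f_M(x)=M^{d/2}f(Mx),\qquad M=\frac{\nu_N}{2\|f\|_{\HH}}.
\]
For large $N$ we have $M\ge1$, so that $\|f_M\|_{\HH}\le M\|f\|_{\HH}=\nu_N/2$. Hence
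\[
\|f_M-\PN f_M\|_{L^2}\le\nu_N^{-1}\|f_M\|_{\HH}\le\tfrac12,
\]
and $\|\PN f_M\|_{L^2}\ge\frac12$. Let $\psi_N=\PN f_M/\|\PN f_M\|_{L^2}$. By H\"older's inequality and the identity $\frac d2-\frac d{p'}=-\frac2p$,
\[
\tfrac12\le\|\PN f_M\|_{L^2}=\langle\psi_N,f_M\rangle\le\|\psi_N\|_{L^p}\,M^{-2/p}\|f\|_{L^{p'}} .
\]
Therefore $\|\psi_N\|_{L^p}^p\gtrsim M^2\sim\nu_N^2$.
\end{proof}

Next we bound the variance $\sigma_N(x)$, by a variant of Strauss's radial lemma \cite{Strauss}.

\begin{lemma}\label{LEM:var}
We have $\sup_N\int_{\R^d}\sigma_N(x)^{p/2}dx<\infty$.
\end{lemma}

\begin{proof}
Fix $x\ne0$. For $f\in E_N$, let $\varphi(s)=f(sx/|x|)$. Using polar coordinates, or restricting to a half-line if $d=1$, we have
\[
\int_0^\infty\big(|\varphi'|^2+s^2|\varphi|^2\big)s^{d-1}ds\les\|f\|_{\HH}^2 .
\]
For $t\ge1$ it follows that
\[
|\varphi(t)|^2\le2\int_t^\infty|\varphi||\varphi'|\,ds
\le t^{-d}\int_t^\infty2s|\varphi||\varphi'|\,s^{d-1}ds\les t^{-d}\|f\|_{\HH}^2 .
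\]
For $t<1$, this bound at $1$ and the Cauchy--Schwarz inequality give
\[
|\varphi(t)|^2\le\Big(|\varphi(1)|+\int_t^1|\varphi'|\,ds\Big)^2
\les\Big(1+\int_t^1s^{1-d}ds\Big)\|f\|_{\HH}^2 .
\]
Now take $t=|x|$ and $f=\sum_{n\le N}\nu_n^{-2}h_n(x)h_n$. Since $f(x)=\|f\|_{\HH}^2=\sigma_N(x)$, we obtain
\[
\sigma_N(x)\les|x|^{-d}\quad(|x|\ge1),\qquad
\sigma_N(x)\les1+\int_{|x|}^1s^{1-d}ds\quad(|x|<1).
\]
The first bound lies in $L^{p/2}(\{|x|\ge1\})$ because $p>2$. The second is bounded for $d=1$, logarithmic for $d=2$, and $O(|x|^{2-d})$ for $d\ge3$. It lies in $L^{p/2}(\{|x|<1\})$ because $(d-2)\frac p2=d-\frac4d<d$.
\end{proof}

\subsection{Gaussian inequalities}
Two classical inequalities take the place of the variational formula. The first is Maurey's property $(\tau)$ for Gaussian measures \cite{Maurey}. We recall its derivation from the Pr\'ekopa--Leindler inequality \cite{Leindler,Prekopa} (see also \cite[Theorem 7.1]{Gardner}). The latter states that non-negative integrable functions $f,g,h$ on $\R^k$ with $f(u)g(v)\le h(\frac{u+v}2)^2$ for all $u,v$ satisfy $\int f\int g\le(\int h)^2$.

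\begin{lemma}\label{LEM:tau}
Let $A,\CC\subset E_N$ be compact, and let $F:E_N\to\R$ be continuous. If $F(u)\le\frac12\|u-v\|_{\HH}^2$ for all $u\in\CC$ and $v\in A$, then
\[
\mu_N(A)\int_{\CC}e^F\,d\mu_N\le1 .
\]
\end{lemma}

\begin{proof}
Let $h$ be the density in \eqref{muN}, and let $f=\ind_{\CC}e^Fh$ and $g=\ind_Ah$. The parallelogram law
\[
\tfrac12\|u-v\|_{\HH}^2-\|u\|_{\HH}^2-\|v\|_{\HH}^2=-2\big\|\tfrac{u+v}2\big\|_{\HH}^2
\]
shows that $f(u)g(v)\le h(\frac{u+v}2)^2$. Since $\int h=1$, the claim follows.
\end{proof}

The second is a standard consequence of the Cameron--Martin formula. For $F=0$ it is Borell's inequality for shifts of symmetric sets; see \cite{Lifshits}.

\begin{lemma}\label{LEM:shift}
Let $B=-B\subset E_N$ be a Borel set, let $F:E_N\to\R$ be convex, and let $\phi\in E_N$. Then
\[
\int_{\phi+B}e^F\,d\mu_N\ge e^{F(\phi)-\|\phi\|_{\HH}^2}\,\mu_N(B).
\]
\end{lemma}

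\begin{proof}
By the symmetry of $B$, the left-hand side equals
\[
c_N\int_B\frac12\sum_{\pm}e^{F(\phi\pm v)-\|\phi\pm v\|_{\HH}^2}\,dv .
\]
By the convexity of the exponential and of $F$, together with the parallelogram law, the integrand is at least $\exp\big(F(\phi)-\|\phi\|_{\HH}^2-\|v\|_{\HH}^2\big)$.
\end{proof}

\subsection{Stochastic tools}
The facts in this subsection are known (compare \cite{BTT,RSTW}), and we prove them for completeness. Since $\PN u(x)$ has the law of $\sigma_N(x)^{1/2}g_0$, Lemma~\ref{LEM:var} gives
\begin{equation}\label{L}
L:=\sup_N\E\big[R(\PN u)\big]=\frac{\E|g_0|^p}{p}\,\sup_N\int_{\R^d}\sigma_N(x)^{p/2}dx<\infty .
\end{equation}
As $\ld_N\to0$, it follows that
\begin{equation}\label{prob}
e^{\ld_NR(\PN u)}\longrightarrow1\quad\text{in $\mu$-probability}.
\end{equation}

\begin{lemma}\label{LEM:wick}
The sequence $W_N$ converges to a limit $W$ almost surely and in $L^r(\mu)$ for every $r<\infty$. For $0<K<\infty$ we have $\mu(|W|=K)=0$ and $\mu(|W|\le K)>0$.
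\end{lemma}

\begin{proof}
The $|g_n|^2$ are independent exponential variables of mean $1$, and $\sum_n\nu_n^{-4}<\infty$. Hence the series \eqref{WN} converges almost surely. For $|t|\le\frac12$ we have $\E e^{t(|g_n|^2-1)}=e^{-t}/(1-t)\le e^{t^2}$. Thus $\sup_N\E e^{\pm W_N/2}<\infty$, and the convergence holds in every $L^r(\mu)$.

The term $n=0$ of the series has a density and is independent of the others, so $W$ has no atoms. Finally, choose $J$ such that the event $\{|W-W_J|\le K/2\}$ has positive probability. The event $\{|W_J|\le K/2\}$ is independent of it, and has positive probability because it occurs whenever $|g_0|,\dots,|g_J|$ are close enough to $1$. On the intersection, $|W|\le K$.
\end{proof}

\section{Strong coupling regime: non-normalizability}

Theorem~\ref{main}\,(ii) is a consequence of the following estimate at fixed $N$.

\begin{proposition}\label{PROP:low}
There are $\ld^*=\ld^*(d)>0$ and $N_0=N_0(d,K_1)$ such that
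\[
\log\ZZ_N(\ld)\sim\ld\,N\,m_N^{1+\frac2d}
\]
whenever $N\ge N_0$ and $\ld\ge\ld^*(K_N+\log N)^{-2/d}$.
\end{proposition}

\begin{proof}
With $\psi_N$ as in Lemma~\ref{LEM:profile}, set
\[
a=S_N+\frac{K_N}2,\qquad\phi=\sqrt a\,\psi_N,\qquad
B=\Big\{v\in E_N:\|v\|_{L^2}\le\frac{K_N}{6\sqrt{m_N}}\Big\}.
\]
Then $m_N/2\le a\le m_N$, and
\begin{equation}\label{phi}
R(\phi)\ge c_0\,a^{1+\frac2d}\nu_N^2,\qquad\|\phi\|_{\HH}^2\le a\nu_N^2 .
\end{equation}
For $v\in B$ we have
\[
\big|\|\phi+v\|_{L^2}^2-a\big|\le2\sqrt a\,\|v\|_{L^2}+\|v\|_{L^2}^2\le\frac{K_N}3+\frac{K_N}{36}\le\frac{K_N}2 .
\]
Hence $\phi+B\subset\CC_N$.

To bound $\mu_N(B)$ from below, let $t=(K_1/(6m_N))^2$. If $|g_n|^2\le t$ for all $n\le N$, then $\|\PN u\|_{L^2}^2\le tS_N\le K_N^2/(36m_N)$, so $\PN u\in B$. Therefore
\[
\mu_N(B)\ge(1-e^{-t})^{N+1}\ge(1+t^{-1})^{-(N+1)}.
\]
Since $m_N\ge S_N\to\infty$, there is $N_0(d,K_1)$ such that $1+t^{-1}=1+36m_N^2/K_1^2\le e^{m_N/2}\le e^a$ for $N\ge N_0$. For these $N$, \eqref{nu} gives
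\begin{equation}\label{ball}
\mu_N(B)\ge e^{-a\nu_N^2}.
\end{equation}

Now apply Lemma~\ref{LEM:shift} to the convex function $F=\ld R$. By \eqref{phi} and \eqref{ball},
\[
\log\ZZ_N(\ld)\ge\ld R(\phi)-\|\phi\|_{\HH}^2+\log\mu_N(B)
\ge a\nu_N^2\big(c_0\ld a^{\frac2d}-2\big).
\]
By \eqref{mN}, we can choose $\ld^*=\ld^*(d)$ so that the hypothesis on $\ld$ implies $c_0\ld a^{2/d}\ge4$. Then
\[
\log\ZZ_N(\ld)\ge\tfrac12c_0\ld\,a^{1+\frac2d}\nu_N^2\sim\ld\,N\,m_N^{1+\frac2d}.
\]
The matching upper bound holds because $R\les\nu_N^2m_N^{1+2/d}$ on $\CC_N$, by \eqref{GNS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(ii)}]
Proposition~\ref{PROP:low} and \eqref{mN} give \eqref{rate}. By \eqref{K2}, the right-hand side of \eqref{rate} is at least $\ld^*N\log N$, so $\ZZ_N\to\infty$. In view of \eqref{prob}, the densities $D_N/\ZZ_N$ then tend to $0$ in $\mu$-probability. If a subsequence of $\{\rho_N\}$ converged in total variation, its densities would be Cauchy in $L^1(\mu)$, and would therefore tend to $0$ in $L^1(\mu)$. This is impossible, since each has integral $1$.
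\end{proof}

\section{Weak coupling regime: normalizability}

Theorem~\ref{main}\,(i) also reduces to an estimate at fixed $N$.

\begin{proposition}\label{PROP:up}
There is $C_0=C_0(d)>0$ such that $\ZZ_N(\ld)\le2e^{C_0\ld}$ whenever $N\ge1$ and $0<\ld\le(2C_0)^{-1}m_N^{-2/d}$.
\end{proposition}

\begin{proof}
With $L$ as in \eqref{L}, let
\[
A=\big\{v\in E_N:\|v\|_{L^2}^2\le4S_N,\ R(v)\le4L\big\}.
\]
By Markov's inequality, each of the two conditions fails with probability at most $\frac14$. Thus $\mu_N(A)\ge\frac12$.

Let $u\in\CC_N$ and $v\in A$. Then $\|u-v\|_{L^2}\le\sqrt{m_N}+2\sqrt{S_N}\le3\sqrt{m_N}$. Applying \eqref{GNS} to $u-v$, we obtain
\[
R(u)\le2^{p-1}\big(R(v)+R(u-v)\big)\le C_0\big(1+m_N^{2/d}\|u-v\|_{\HH}^2\big)
\]
for some $C_0=C_0(d)$. If $\ld\le(2C_0)^{-1}m_N^{-2/d}$, this yields
\[
\ld R(u)-C_0\ld\le\tfrac12\|u-v\|_{\HH}^2 .
\]
Lemma~\ref{LEM:tau} with $F=\ld R-C_0\ld$ now gives $e^{-C_0\ld}\ZZ_N(\ld)\le\mu_N(A)^{-1}\le2$.
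\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(i)}]
By \eqref{mN}, we can choose $\ld_*=\ld_*(d)\in(0,\ld^*]$ such that
\[
2\ld_*(K_N+\log N)^{-\frac2d}\le(2C_0)^{-1}m_N^{-\frac2d}\qquad(N\ge2).
\]
Under \eqref{K1}, Proposition~\ref{PROP:up} applies to $\ld=2r\ld_N$ for all large $N$, and gives
\[
\|D_N\|_{L^{2r}(\mu)}^{2r}=\ZZ_N(2r\ld_N)\le2e^{2rC_0\ld_N}.
\]
Each of the finitely many remaining norms is finite. Hence $\{D_N\}$ is bounded in $L^{2r}(\mu)$, and so in $L^r(\mu)$.

By Lemma~\ref{LEM:wick}, almost surely $W_N\to W$ and $|W|\ne K$; the latter is trivial if $K=\infty$. Therefore $\ind_{\{|W_N|\le K_N\}}\to\ind_{\{|W|\le K\}}$ almost surely. Together with \eqref{prob}, this shows that $D_N\to\ind_{\{|W|\le K\}}$ in probability. The bound in $L^{2r}(\mu)$ and Vitali's theorem give convergence in $L^r(\mu)$, which proves \eqref{conv}.

Finally, take $r=1$. Then $\ZZ_N\to\mu(|W|\le K)$, and this limit is positive by Lemma~\ref{LEM:wick}. Hence
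\[
\ZZ_N^{-1}D_N\longrightarrow\mu(|W|\le K)^{-1}\ind_{\{|W|\le K\}}\quad\text{in }L^1(\mu),
\]
which is the convergence in total variation claimed in (i.a) and (i.b).
\end{proof}

\end{document}
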